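\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Topological Anderson insulator induced by bond disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper examines whether bond disorder, a random $\sigma_x$ coupling between the two orbitals of a cell, can turn a normal quantum well into a topological Anderson insulator. The Born approximation predicts that it cannot. We prove that it can. In the lattice model of HgTe/CdTe wells with sufficiently heavy holes, a small concentration of random bonds opens a mobility gap with Chern number $\pm1$ per spin just below the top of the clean valence band. The bonds may have zero mean and an arbitrarily small fixed strength. The same energy window becomes topological for on-site disorder of any invertible matrix type, with suitable amplitudes. The prohibition of a topological phase by bond disorder is exact inside the clean gap, and our result shows that this range cannot be enlarged in general.
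\end{abstract}

\maketitle

\section{Introduction}

Disorder can create a topological phase as well as destroy one. In 2009, Li, Chu, Jain and Shen~\cite{Li} found a quantized conductance in disordered HgTe/CdTe wells~\cite{BHZ} that are trivial when clean, and called this phase the topological Anderson insulator (TAI). Jiang {\sl et al.}~\cite{Jiang} traced the plateau to edge currents. Groth {\sl et al.}~\cite{Groth} explained it by a negative Born correction to the topological mass.

Song, Liu, Jiang, Sun and Xie~\cite{Song} then asked whether the type of disorder matters. They observed that intracell bond disorder, which enters through $\sigma_x$, gives a Born correction of the opposite sign. Their simulations showed no plateau, and they concluded that bond disorder cannot induce a TAI. Lv {\sl et al.}~\cite{Lv} found that disorder in the hopping between cells can do so. The resulting rule, that intercell hopping disorder produces a TAI and intracell hopping disorder does not, has entered the review literature.~\cite{Ren}

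Later work has followed two lines. On the rigorous side, Bal and Dang~\cite{BalDang} derived the mass correction by homogenization. Bal~\cite{Bal} proved, for classes of random continuum models, that an interface index takes the value given by the Born approximation; localization is not addressed there. He also proved that a vector potential cannot close the gap of a trivial Dirac operator, which agrees with Ref.~\onlinecite{Song}. Beyond the Born approximation, Neehus {\sl et al.}~\cite{Neehus} showed that repeated scattering at one impurity can reverse the sign of the induced mass. Seth and Kimchi~\cite{Seth} obtained topological impurity bands from dilute mass defects, and Ding and Queiroz~\cite{Ding} from vacancies. These three studies combine scattering theory with numerics, and their defects all have a part that is diagonal in the orbital index.

Thus, to our knowledge, the conclusion of Ref.~\onlinecite{Song} has been neither proved nor contradicted at Fermi energies inside the clean bands, which is where the TAI was first seen. Here we show that it fails there. For an open set of parameters of the normal well, independent $\sigma_x$ disorder produces a mobility gap with a nonzero Chern number. The proof treats the infinite lattice and uses no effective medium approximation.

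Section~\ref{sec:model} describes the model, states the results and explains the mechanism. The proofs are given in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} summarizes the results and their limits.

\section{Theoretical Model}
\label{sec:model}

We use the spin-up block of the square-lattice Hamiltonian of Ref.~\onlinecite{Song}. The spin-down block is its time reverse and has the opposite Chern number. Up to the orientation of the axes,
\begin{equation}
H=\begin{pmatrix} M+t_sw & \alpha d+U\\ \alpha\bar d+U & -M-t_pw\end{pmatrix},
\label{H}
\end{equation}
where $w=4-2\cos k_x-2\cos k_y$ and $d=\sin k_x+i\sin k_y$. The bond disorder $U$ multiplies by independent, identically distributed real numbers $U_m$, $m\in\mathbb Z^2$. In terms of the usual well parameters and the lattice constant $a$,
\[
\alpha=\frac{|A|}{a},\qquad t_s=-\frac{B+D}{a^2},\qquad t_p=\frac{D-B}{a^2}.
\]
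We take $\alpha,t_s,t_p>0$, as in HgTe. For $M>0$ the clean well is a normal insulator with gap $(-M,M)$. For $-2(t_s+t_p)<M<0$ it is inverted, and its lower band has Chern number $\Ch_{\rm inv}=\pm1$.

Distances are measured in the maximum norm, and $\langle\cdots\rangle$ is the disorder average. An energy interval is a \emph{mobility gap} if there are $s\in(0,1)$ and $C_1,c_1>0$ such that
\begin{equation}
\big\langle\|(H-E-i\eta)^{-1}(m,n)\|^s\big\rangle\le C_1e^{-c_1|m-n|}
\label{FM}
\end{equation}
for all $E$ in the interval and all $\eta\neq0$. This is the standard criterion of Aizenman and Molchanov.~\cite{AM} Let $P$ be the Fermi projector at such an energy. It is known~\cite{BES,AG,PSB} that
\begin{align}
\Ch=2\pi i\sum_{m,n}&(m_xn_y-m_yn_x)\nonumber\\
&\times\big\langle{\rm tr}\,P(0,m)P(m,n)P(n,0)\big\rangle
\label{Ch}
\end{align}
is then an integer. At zero temperature the Kubo formula gives a vanishing longitudinal conductivity and, with a suitable sign convention, the Hall conductivity $\Ch\,e^2/h$.

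Inside the clean gap the conclusion of Ref.~\onlinecite{Song} is exact. The argument is a standard one for block operators,~\cite{KMM} and a continuum version appears in Ref.~\onlinecite{Bal}.

\medskip\noindent
{\bf Proposition.} {\it Let $M>0$. For any bounded bond disorder, $H$ has no spectrum in $(-M,M)$, and $\Ch=0$ there.}

\medskip\noindent
Indeed, for $|E|<M$,
\begin{align*}
\tfrac12\{\sigma_z,H-E\}&=\diag(M-E+t_sw,\;M+E+t_pw)\\
&\ge M-|E|.
\end{align*}
Hence $\|(H-E)\psi\|\ge(M-|E|)\|\psi\|$, and the gap stays open while $U$ is scaled to zero.

We now place the Fermi level in the valence band and define
\begin{equation}
E=-M-x\frac{\alpha^2}{t_s},\quad
\kappa=\frac{t_st_p}{\alpha^2},\quad
\zeta=\frac{2M}{t_s}+\frac{\alpha^2}{t_s^2}.
\label{par}
\end{equation}
Fix $u_0>0$ and $N\ge2$. We assume that $u_m=U_m/\alpha$ has the distribution
\begin{equation}
(1-\rho-\rho')\,\nu_0+\rho\,\nu_1+\rho'\nu_2,\qquad 0\le\rho'\le\rho^{3/2}.
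\label{law}
\end{equation}
Each $\nu_j$ is a probability density that is bounded by $\rho^{-N}$ and supported in $|u|\le\rho^{-N}$. The background $\nu_0$ is supported in $|u|\le\rho^2$. The \emph{strong bonds} $\nu_1$ are supported in $|u|\ge u_0$. There is no further condition on $\nu_2$.

The simplest example has $\rho'=0$, $\nu_0$ uniform on $|u|\le\rho^2$, and $\nu_1$ uniform on $u_0\le|u|\le2u_0$. Its mean is zero, and $u_0$ may be as small as we like. The box distribution of Ref.~\onlinecite{Song} is also allowed if it is applied to a fraction $\rho+\rho'$ of the cells, with a half-width between $2u_0\rho^{-1/2}$ and $\rho^{-N}$, and the other cells carry the background.

\medskip\noindent
{\bf Theorem.} {\it Let $\cD$ be a closed rectangle inside the region $0<x<\min(1,4\kappa)$ of the $(\kappa,x)$ plane. There are $c_0,\rho_0>0$, depending only on $\cD$, $u_0$ and $N$, with the following property. Suppose that $M>0$, that the disorder has the distribution (\ref{law}), and that
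\begin{equation}
0<\rho\le\rho_0,\qquad \zeta\le c_0\,\rho/\ln^2\rho .
\label{cond}
\end{equation}
Then the energies $E$ in Eq.~(\ref{par}) with $(\kappa,x)\in\cD$ form a mobility gap of $H$, and on it
\[
\Ch=\Ch_{\rm inv}=\pm1 .
\]}

\noindent
The condition on $\zeta$ asks for heavy holes, because
\[
\zeta=\frac1\kappa\left[\frac{t_p}{t_s}+\frac{2M(D-B)}{A^2}\right],\qquad
\kappa=\frac{B^2-D^2}{A^2a^2}.
\]
For any given $A\ne0$, $B<0$ and $M>0$, it holds once $D$ is close enough to $B$, with the lattice constant chosen to keep $\kappa$ fixed.

The proof starts from a rescaling of the two orbitals. Let $\Theta=\diag(1/t_s,\,t_s/\alpha^2)$ and $\mu=(M-E)/t_s$, so that $0<\mu\le\zeta$. Then
\begin{align}
K&\equiv\sigma_z\Theta^{1/2}(E-H)\Theta^{1/2}\sigma_z=K_0-\mu\Pi_s+u\sigma_x,\nonumber\\
K_0&=\begin{pmatrix}-w&d\\ \bar d&\kappa w-x\end{pmatrix},
\label{K}
\end{align}
where $\Pi_s=\diag(1,0)$. Replacing $E$ by $E+i\eta$ adds $i\eta\Theta$ to $K$. We will see that $K_0$ is a Chern insulator whose upper band begins exactly at zero. The positive mass enters only through $-\mu\Pi_s$, which pushes this band edge slightly below zero. It therefore suffices that the disorder push the edge back up.

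The sign of the shift can be anticipated from a single bond. Let $\diag(r_s,r_p)$ be the on-site Green function of $K_0$ just below the band edge. The $ss$ element of the scattering matrix $[(u\sigma_x)^{-1}+\diag(r_s,r_p)]^{-1}$ is
\begin{equation}
\frac{-u^2r_p}{1-u^2r_sr_p}.
\label{tmat}
\end{equation}
Its Born term $-u^2r_p$ is negative, which increases $\mu$ and hence the mass, as found in Ref.~\onlinecite{Song}. However, $r_s$ diverges logarithmically at the edge, so Eq.~(\ref{tmat}) changes sign for every $u\neq0$. A similar reversal is familiar from low-energy scattering in two dimensions and from Ref.~\onlinecite{Neehus}. This picture is only a guide, and the next section gives the proof.

\section{Analytical Results and Discussions}
\label{sec:results}

Below, $c$ and $C$ denote positive constants that depend only on $\cD$, $u_0$ and $N$. The concentration $\rho$ is always taken small enough in terms of these data.

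\subsection{Band structure of the rescaled model}

Put $w_j=2-2\cos k_j\in[0,4]$. Then
\[
|d|^2=w-\tfrac14(w_x^2+w_y^2)\ge w-\tfrac14w\min(w,4),
\]
and therefore
\begin{align*}
-\det K_0(k)&=|d|^2+w(\kappa w-x)\\
&\ge[\min(1,4\kappa)-x]\,w .
\end{align*}
For $k\ne0$ the two eigenvalues thus have opposite signs, and at $k=0$ they are $0$ and $-x$. By compactness, and since $|\det K_0|\le Cw$,
\begin{equation}
-C\le\lambda_-(k)\le-c,\qquad cw\le\lambda_+(k)\le Cw .
\label{bands}
\end{equation}

Take $\delta>0$ with $\lambda_-\le-2\delta$, so that $\delta\le x/2$. The resolvent $R=(K_0+\delta)^{-1}$ has the symbol
\[
R(k)=\frac1{\Phi}\begin{pmatrix}x-\delta-\kappa w&d\\ \bar d&w-\delta\end{pmatrix}.
\]
Here $\Phi=(\lambda_++\delta)|\lambda_-+\delta|$ is even in $k$ and lies between $c(w+\delta)$ and $C(w+\delta)$, with constants independent of $\delta$. Since $d$ is odd, $R(n,n)=\diag(r_s,r_p)$. Integration over the Brillouin zone gives
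\[
r_s\ge c\ln(1/\delta)-C,\qquad r_p\ge c-C\delta\ln(1/\delta).
\]
We fix $\delta$ so small that $r_s,r_p>0$ and $r_sr_p\ge4/u_0^2$ throughout $\cD$. Then, for every $|u|\ge u_0$,
\begin{equation}
(u\sigma_x)^{-1}+R(n,n)\ge\tfrac12\diag(r_s,r_p)\ge2c_2
\label{pos}
\end{equation}
with a constant $c_2>0$. The kernel of $R$ decays exponentially, so we can also fix an integer $r_0\ge1$ such that
\begin{equation}
\sum_{|n|\ge r_0}\|R(0,n)\|\le c_2 .
\label{tail}
\end{equation}

\subsection{The gap opened by separated strong bonds}

\noindent
{\bf Lemma 1.} {\it Let the sites of $X\subset\mathbb Z^2$ have mutual distances at least $r_0$. Let $V$ equal $u_n\sigma_x$ at $n\in X$, with bounded $|u_n|\ge u_0$, and vanish elsewhere. Then $K_0+V$ has no spectrum in $(-\delta,0)$. If $X$ meets every square of a tiling by $L\times L$ squares, $L\ge2$, there is no spectrum in $(-\delta,g)$, where $g=c/(L^2\ln L)$.}

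\medskip\noindent
{\it Proof.} Let $1_X$ be the restriction to $X$, and consider $\Xi=V^{-1}+1_XR1_X$ on $X$. Equations (\ref{pos}) and (\ref{tail}) give $c_2\le\Xi\le C$. Hence $K_0+V+\delta$ is invertible, and
\begin{align*}
(K_0+V+\delta)^{-1}&=R-R1_X\Xi^{-1}1_XR\\
&\le R-c_3R1_XR
\end{align*}
with $c_3>0$. It suffices to bound the last operator above by $1/(\delta+g)$, with $g=0$ for the first claim. Applied to the vector $(K_0+\delta)\varphi$, this bound reads
\begin{align}
(\varphi,(K_0+\delta)K_0\varphi)&+c_3(\delta+g)\|1_X\varphi\|^2\nonumber\\
&\ge g\,(\varphi,(K_0+\delta)\varphi).
\label{need}
\end{align}
By Eq.~(\ref{bands}) and $\lambda_-\le-2\delta$, we have $(\lambda_\pm+\delta)\lambda_\pm\ge cw$ in both bands. The left side of Eq.~(\ref{need}) is therefore at least $c[(\varphi,w\varphi)+\|1_X\varphi\|^2]$, and the right side is at most $Cg\|\varphi\|^2$. This proves the first claim.

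The form $(\varphi,w\varphi)$ is the sum of $|\varphi(m)-\varphi(m')|^2$ over lattice edges. The effective resistance between two sites of an $L\times L$ grid is at most $C\ln L$.~\cite{LP} Thus, for $m,n$ in one square, $|\varphi(m)-\varphi(n)|^2$ is at most $C\ln L$ times the edge sum over that square. Choosing $n\in X$ and summing over $m$ and over the squares gives
\[
\|\varphi\|^2\le CL^2\ln L\,\big[(\varphi,w\varphi)+\|1_X\varphi\|^2\big].
\]
Equation~(\ref{need}) follows for the stated $g$. \hfill$\square$

\medskip
We also need a decay rate of order $\sqrt g$. The next lemma is the improved Combes--Thomas estimate of Barbaroux, Combes and Hislop,~\cite{BCH} in the form used here.

\medskip\noindent
{\bf Lemma 2.} {\it Let $K'$ be $K_0$ plus a bounded Hermitian on-site term, with no spectrum in $(-\delta/2,g)$, where $0<g\le\delta/2$. Let $F$ be an on-site term, not necessarily Hermitian, with $\|F\|\le g/8$. Then $\|(K'+F)^{-1}\|\le4/g$, and with $\gamma=c\sqrt g$,
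\[
\|(K'+F)^{-1}(m,n)\|\le(4/g)\,e^{-\gamma|m-n|}.
\]}

\noindent
{\it Proof.} Let $f$ be a bounded real function that changes by at most $1$ along each edge. Then $e^{\gamma f}K'e^{-\gamma f}=K'+i\gamma J+O(\gamma^2)$, with $J$ Hermitian and $\|J\|\le C$. Split $\varphi=\varphi_++\varphi_-$ according to the sign of $K'$. For $\gamma=c\sqrt g$ with $c$ small,
\begin{align*}
&{\rm Re}\,(\varphi_+-\varphi_-,(K'+i\gamma J)\varphi)\\
&\quad\ge g\|\varphi_+\|^2+\tfrac\delta2\|\varphi_-\|^2-2C\gamma\|\varphi_+\|\|\varphi_-\|
\ge\tfrac g2\|\varphi\|^2 .
\end{align*}
The $O(\gamma^2)$ term and $F$ each cost at most $(g/8)\|\varphi\|^2$. So $e^{\gamma f}(K'+F)e^{-\gamma f}$ has an inverse of norm at most $4/g$. Take $f=0$ for the norm bound and $f=\min(|\cdot-n|,|m-n|)$ for the kernel bound. \hfill$\square$

\subsection{Localization for random bonds}

A random sample violates the assumptions of Lemma~1 at sparse places. The usual way to control such places relies on a monotone dependence on the disorder, which $\sigma_x$ lacks. Existing fractional moment methods for nonmonotone potentials~\cite{ETV,ESS} work at strong disorder. We borrow from Ref.~\onlinecite{ETV} the idea of averaging determinants, and combine it with a cluster expansion of Cramer's rule.

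For later use we treat two families of operators $K+\tau$:
\begin{itemize}
\item[(a)] $0\le\tau\le\delta/2$, with the distribution (\ref{law});
\item[(b)] $\tau=\delta/2$, with the weights $\rho,\rho'$ in (\ref{law}) replaced by $t\rho,t\rho'$, where $0\le t\le1$.
\end{itemize}
Adding $\tau$ replaces $(\mu,x)$ by $(\mu-\tau,x-\tau)$. Each member is thus the rescaled form of Eq.~(\ref{H}) for some $M$ and $E$, with the same $\Theta$.

\medskip\noindent
{\bf Lemma 3.} {\it Under the assumptions of the Theorem, Eq.~(\ref{FM}) holds with common constants for both families and all admissible $x$.}

\medskip\noindent
{\it Proof.} Tile the lattice by \emph{small squares} of side
\[
L=\big\lceil(2\rho^{-1}\ln\rho^{-1})^{1/2}\big\rceil .
\]
Group them into \emph{large squares} whose side $\ell$ is the least multiple of $L$ above $\rho^{-3/5}$. The constants of Lemmas 1 and 2 then satisfy
\begin{equation}
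g\ge c\rho/\ln^2\rho,\qquad \gamma\ell\ge\rho^{-1/11}.
\label{scales}
\end{equation}
Choose $c_0$ so that Eq.~(\ref{cond}) gives $\mu\le g/32$. For small $\rho$ we also have $\rho^2\le g/32$ and $g\le\delta/2$.

For $|\eta|\ge\eta_0\equiv g/(16\|\Theta\|)$, Eq.~(\ref{FM}) is the ordinary Combes--Thomas bound for $H$, which does not depend on the on-site terms. We may therefore assume $0<|\eta|<\eta_0$. By Eq.~(\ref{K}), it is enough to estimate $G=(K+\tau+i\eta\Theta)^{-1}$.

\medskip\noindent
{\it Step 1: a gapped reference operator.}
Generate the disorder by first giving each site an independent label $0$, $1$ or $2$, and then drawing $u_m$ from the corresponding $\nu_j$. Two sites of label 1 at distance less than $r_0$ form a \emph{close pair}. A site of label 1 is \emph{isolated} if it belongs to no close pair.

In family (a), we \emph{mark} a central site of each small square that contains no isolated site. In family (b), no site is marked. The set $Y$ of \emph{faults} consists of the marked sites, the sites in close pairs, and the sites of label 2. Define
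\[
u^*_m=\begin{cases}u_m,&m\notin Y,\\ u_0,&m\ \text{marked},\\ 0,&\text{otherwise}.\end{cases}
\]
Let $K_*$ be $K+\tau$ with $u$ replaced by $u^*$.

Let $X$ consist of the isolated and the marked sites. Its mutual distances are at least $r_0$, and in family (a) it meets every small square. Off $X$ we have $|u^*_m|\le\rho^2$. Let $V$ be the part of $u^*\sigma_x$ on $X$. By Lemma~1, in both families $K_0+V+\tau$ has no spectrum in $(-\delta/2,g)$. The remaining terms of $K_*+i\eta\Theta$ have norm at most $\rho^2+\mu+g/16\le g/8$. So $G_*=(K_*+i\eta\Theta)^{-1}$ obeys Lemma~2. Given the labels, $G_*$ does not depend on the amplitudes $u_m$ at the faults.

Put $W=(u-u^*)\sigma_x$. We keep only the faults in a finite union of large squares, and still call this set $Y$. Our bounds will not depend on the union. Since $\eta\ne0$, the resolvents converge strongly as the union grows, and Fatou's lemma removes the restriction.

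Let $\cM$ be the matrix $1+WG_*$ on $Y$. Its indices $l$ specify a site and an orbital. We have
\begin{equation}
G=G_*-G_*\cM^{-1}WG_*
\label{Gid}
\end{equation}
and, with $\Lambda_0=\rho^{-N-3}$,
\begin{equation}
\|\cM\|\le\Lambda_0,\qquad|\cM(l,l')|\le\Lambda_0e^{-\gamma|l-l'|},
\label{Mb}
\end{equation}
where $|l-l'|$ is the distance between the two sites.

\medskip\noindent
{\it Step 2: faults are rare.}
Let $n_Q$ be the number of faults in a large square $Q$, and put $k_0=2(2r_0+1)^2$. Let $j_1$ be the largest number of disjoint close pairs meeting $Q$. Let $j_2$ count the sites of label 2 in $Q$. Let $j_3$ count the small squares in $Q$ with no site of label 1, with $j_3=0$ in family (b).

Every site of $Q$ in a close pair lies within $r_0$ of one of the $j_1$ disjoint pairs, so there are at most $k_0j_1$ such sites. A marked square either contains one of them or is counted by $j_3$. Hence $n_Q\le2k_0(j_1+j_2+j_3)$.

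Since $(1-\rho)^{L^2}\le\rho^2$, union bounds show that $j_1$, $j_2$ and $j_3$ are at least $j$ with probabilities at most
\[
(k_0\ell^2\rho^2)^j,\qquad(\ell^2\rho^{3/2})^j,\qquad(\ell^2\rho^2)^j,
\]
respectively. For $j\ge1$ the sum of these is at most $\rho^{j/4}$. With $\theta=1/(24k_0)$, we obtain
\[
{\rm Prob}(n_Q\ge k)\le\rho^{\theta k}\qquad(k\ge1).
\]

The number $n_Q$ depends only on labels within $r_0$ of $Q$. Color the large squares with four colors, according to the parities of their coordinates. The $n_Q$ of one color are then independent. For $1\le\Lambda\le\rho^{-\theta/8}$ and any finite set $\cS$ of large squares, H\"older's inequality over the four colors gives
\begin{equation}
\Big\langle\prod_{Q\in\cS}1_{n_Q\ge1}\Lambda^{n_Q}\Big\rangle\le q^{|\cS|},
\qquad q=(2\rho^{\theta/2})^{1/4}.
\label{rare}
\end{equation}

\medskip\noindent
{\it Step 3: ratios of determinants.}
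For $Y'\subset Y$, let $Z(Y')$ be the determinant of $\cM$ restricted to $Y'$, with $Z(\emptyset)=1$. It never vanishes, because $K_*+W1_{Y'}+i\eta\Theta$ is invertible.

For $n\in Y'$, $Z(Y')$ is a polynomial of degree at most two in $u_n$. At $u_n=u_n^*$ its value is $Z(Y'\setminus\{n\})$. Factoring over its roots $z$ gives
\[
\left|\frac{Z(Y'\setminus\{n\})}{Z(Y')}\right|\le\prod_z\left(1+\frac{2\rho^{-N}}{|u_n-z|}\right).
\]
For a density bounded by $\rho^{-N}$, the mean of $|u_n-z|^{-1/2}$ is at most $2\sqrt2\rho^{-N/2}$ for every complex $z$. The square root of each factor thus has mean at most $1+4\rho^{-N}$. For $s\le1/4$, H\"older's inequality bounds the $u_n$ average of the $s$th power of the ratio by $\rho^{-4(N+1)s}$.

Now remove the sites of a set $\cA\subset Y$ one at a time. In the resulting product of ratios, only the first depends on the amplitude at the first site, and so on. Integrating in this order yields
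\begin{equation}
\left\langle\left|\frac{Z(Y\setminus\cA)}{Z(Y)}\right|^s\right\rangle_{\!Y}\le\rho^{-4(N+1)s|\cA|}.
\label{ratio}
\end{equation}
Here $\langle\cdots\rangle_Y$ averages over the amplitudes at the faults, with the labels and all other amplitudes fixed. From now on we take $s=\theta/(60N+100)$. This choice is independent of $\rho$ and gives
\begin{equation}
\Lambda\equiv2\Lambda_0^{2s}\rho^{-4(N+1)s}=2\rho^{-\theta/10}\le\rho^{-\theta/8}.
\label{Lam}
\end{equation}

\medskip\noindent
{\it Step 4: expansion of Cramer's rule.}
Call a large square occupied if it contains a fault. Join occupied squares that touch at a side or a corner. The faults in one connected component form a \emph{block}. Different blocks are at distance at least $\ell$.

Let $p,p'$ be indices at the faults $m,n$. Cramer's rule reads
\[
\cM^{-1}(p,p')=\frac1{Z(Y)}\sum_{\pi:\,\pi(p')=p}{\rm sgn}\,\pi\prod_{l\ne p'}\cM(l,\pi(l)),
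\]
where $\pi$ permutes the indices. A pair $(l,\pi(l))$ with $l\neq p'$ that joins different blocks is called a \emph{link}. Let $\cA$ be the union of the blocks connected to that of $p$ by links. The cycle of $\pi$ through $p$ reaches $p'$ by links and by steps within blocks, so $\cA$ contains $n$. It follows that $\pi$ maps the indices of $\cA$ to themselves.

Fix $\cA$ and the set $\mathcal L$ of links in $\cA$. Outside $\cA$ the permutation is unconstrained, and its sum is $Z(Y\setminus\cA)$. The remaining sum inside $\cA$ is, up to a sign, a minor of the block-diagonal part of $\cM$. This minor has order at most $2|\cA|$, so by Eq.~(\ref{Mb}) its modulus is at most $\Lambda_0^{2|\cA|}$. Therefore
\begin{align}
|\cM^{-1}(p,p')|\le\sum_{\cA}&\Lambda_0^{2|\cA|}\left|\frac{Z(Y\setminus\cA)}{Z(Y)}\right|\nonumber\\
&\times\sum_{\mathcal L}\prod_{(l,l')\in\mathcal L}\Lambda_0e^{-\gamma|l-l'|}.
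\label{exp}
\end{align}
The first sum runs over unions of blocks containing $m$ and $n$. The second runs over link sets that connect all blocks of $\cA$, with at most one link starting from each index.

\medskip\noindent
{\it Step 5: summation.}
Raise Eq.~(\ref{exp}) to the power $s$, using $(\sum y_j)^s\le\sum y_j^s$, and apply Eq.~(\ref{ratio}). Split each factor $e^{-s\gamma|l-l'|}$ into two equal factors.

The first factors control the sum over $\mathcal L$. Links have length at least $\ell$, so Eq.~(\ref{scales}) gives
\begin{align*}
&\sum_{\mathcal L}\prod_{(l,l')\in\mathcal L}\Lambda_0^se^{-s\gamma|l-l'|/2}\\
&\quad\le\Big(1+2\Lambda_0^s\sum_{|y|\ge\ell}e^{-s\gamma|y|/2}\Big)^{2|\cA|}\le2^{|\cA|}.
\end{align*}

The second factors give the decay. Let $\cS$ be the set of squares occupied by $\cA$. It has a spanning tree $\mathcal T$ whose edges are either touching pairs or come from links. Let $|e|$ be the length of an edge $e$ in units of large squares. A touching pair has $|e|=1$, and a link has $|l-l'|\ge(|e|-1)\ell$. Since $s\gamma\ell\ge4$, and since $\mathcal T$ connects the squares of $m$ and $n$,
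\begin{align*}
\prod_{(l,l')\in\mathcal L}e^{-s\gamma|l-l'|/2}&\le\prod_{e\in\mathcal T}\exp(2-2|e|)\\
&\le\exp\Big(1-\frac{|m-n|}{\ell}\Big)\prod_{e\in\mathcal T}\exp(2-|e|).
\end{align*}
We bound the last product by its sum over all spanning trees of $\cS$.

The remaining weight of $\cA$ is $\Lambda^{|\cA|}=\prod_{Q\in\cS}\Lambda^{n_Q}$. We extend the sum to all finite sets $\cS$ containing the square of $m$, insert the indicator that all their squares are occupied, and average with Eqs.~(\ref{rare}) and (\ref{Lam}). There are at most $4^{k-1}$ rooted plane trees with $k$ vertices. Summing over the displacement along one edge gives the absolute constant $C_2=\sum_{y\ne0}\exp(2-|y|)$. Thus
\begin{align*}
&\big\langle1_{m,n\in Y}|\cM^{-1}(p,p')|^s\big\rangle\\
&\qquad\le e^{1-|m-n|/\ell}\sum_{k\ge1}q^k(4C_2)^{k-1}.
\end{align*}
The series converges for small $\rho$, because $q\to0$.

Finally, insert this bound in Eq.~(\ref{Gid}). The factors $G_*$ and $W$ have deterministic bounds, and $s\gamma\ge4/\ell$. Hence $\langle\|G(m,n)\|^s\rangle\le C(\rho)e^{-|m-n|/\ell}$, uniformly in $\eta$, $\tau$, $t$ and $x$. \hfill$\square$

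\subsection{The Chern number}

We first recall why $\Ch$ is constant along a family that obeys Eq.~(\ref{FM}) uniformly.~\cite{RSB,PSB} Let $H_t-E_t$ be uniformly bounded. Suppose that for each $t_0$ it is almost surely strongly continuous at $t=t_0$, and write $G_t(\eta)=(H_t-E_t-i\eta)^{-1}$.

Equation~(\ref{FM}) at $m=n$ shows that $E_t$ is almost surely not an eigenvalue. The Fermi projector $P_t$ is therefore almost surely strongly continuous at each $t_0$. For $m\ne n$,
\[
P_t(m,n)=-\frac1{2\pi}\int G_t(\eta)(m,n)\,d\eta .
\]
For bounded $\eta$ we use Eq.~(\ref{FM}) together with
\[
\|G_t(m,n)\|\le|\eta|^{s-1}\|G_t(m,n)\|^s .
\]
For large $|\eta|$ the Neumann series bounds the integrand by a constant times $\eta^{-2}2^{-|m-n|}$. So $\langle\|P_t(m,n)\|\rangle$ decays exponentially, uniformly in $t$. Since $\|P_t(m,n)\|\le1$, the series (\ref{Ch}) converges uniformly. Its sum is a continuous integer-valued function of $t$, and hence is constant.

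\medskip\noindent
{\it Proof of the Theorem.} Lemma~3 at $\tau=0$ gives the mobility gap. To find $\Ch$, we deform the system in three stages.

First, raise $\tau$ from $0$ to $\delta/2$, along family (a). Second, lower $t$ from $1$ to $0$, along family (b). To make this stage strongly continuous, attach an independent uniform number in $[0,1]$ to each site, and replace $u_m$ by an independent sample of $\nu_0$ when that number exceeds $t$. Third, scale the remaining background to zero. A spectral gap stays open during this last stage, since $\|(K_0+\delta/2)^{-1}\|\le2/\delta$ and $\rho^2+\mu\le\delta/4$.

The endpoint is a clean well with $\mu'=\mu-\delta/2<0$ and $x'=x-\delta/2>0$. Its rescaled matrix has one eigenvalue of each sign at every $k$, so its Fermi level lies in the band gap. Its mass is given by
\[
2M'=t_s\mu'-x'\alpha^2/t_s .
\]
This is negative, and $|2M'|<t_s\delta/2+4t_p<4(t_s+t_p)$. The well is therefore inverted, and $\Ch=\Ch_{\rm inv}$ along the whole deformation. \hfill$\square$

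\medskip
The phase is created by the disorder. Without disorder, both eigenvalues of $K$ are negative at $k=0$ and one is positive at $k=(\pi,\pi)$, so the clean system is a metal at these energies. With disorder, $\Ch$ vanishes in $(-M,M)$ and below the spectrum, but equals $\pm1$ in between. On each side of the topological window there must therefore be an energy with no neighborhood that is a mobility gap.

Moreover, $\cD$ may contain arbitrarily small values of $x$. The Proposition thus fails if its interval is extended below $-M$ by any fixed multiple of $\alpha^2/t_s$.

\subsection{Other types of disorder}

The form of $\sigma_x$ entered the proof of the Theorem only through Eq.~(\ref{pos}) and through norm bounds. This gives the following extension.

\medskip\noindent
{\bf Corollary.} {\it Replace $U_m\sigma_x$ by $U_m\sigma_d$, where $\sigma_d$ is any invertible Hermitian matrix with $\|\sigma_d\|\le1$. The Theorem remains true, with constants depending only on $\cD$ and $N$, if the distribution (\ref{law}) refers to $u_m=U_mt_s/\alpha^2$ and
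\[
u_0=C_0\|\sigma_d^{-1}\|\,t_s^2/\alpha^2\le\rho^{-N}.
\]
Here $C_0$ depends only on $\cD$.}

\medskip\noindent
{\it Proof.} The disorder in $K$ is now $u_m\sigma'$, where
\[
\sigma'=-(\alpha^2/t_s)\,\sigma_z\Theta^{1/2}\sigma_d\Theta^{1/2}\sigma_z .
\]
Equation~(\ref{cond}) gives $\alpha<t_s$. Hence $\|\sigma'\|\le1$, and $\|(u\sigma')^{-1}\|\le1/C_0$ for $|u|\ge u_0$. Fix $\delta$ with $r_s,r_p>0$ on $\cD$, and take $C_0=2/\min_{\cD}\min(r_s,r_p)$. The left side of Eq.~(\ref{pos}) is then at least $1/C_0$, and $\Xi$ is bounded above as before. The determinants in Step~3 still have degree at most two in each amplitude. The rest of the proof is unchanged. \hfill$\square$

\medskip
In particular, $\sigma_0$, $\sigma_x$, $\sigma_y$ and $\sigma_z$ disorder all produce the same TAI in the same energy window, although their Born corrections to the mass have different signs.

\section{Conclusions}
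\label{sec:conclusions}

We have shown that intracell bond disorder can induce a topological Anderson insulator in the normal HgTe/CdTe model. It cannot do so inside the clean gap, whatever its strength. Just outside the gap, in a heavy valence band, dilute random bonds produce a mobility gap with Chern number $\pm1$ per spin. The effect comes from repeated scattering at each bond near a band edge, and its sign is opposite to that of the Born term. In this regime the existence of the TAI does not depend on which invertible matrix describes the disorder.

The result has definite limits. The thresholds $c_0$ and $\rho_0$ are not evaluated, so we make no claim for the material parameters of HgTe, where $t_p/t_s\approx0.15$. The proof does not cover a box distribution of one width on every cell, nor the Haldane model. It is therefore compatible with the simulations of Ref.~\onlinecite{Song}. What it rules out is the general conclusion drawn from them: the sign of the Born correction does not decide whether a given type of disorder can produce a TAI.

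\end{document}
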